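\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}

\newtheorem{teo}{Theorem}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{obs}[teo]{Remark}

\begin{document}
\title{The avoidance principle for noncompact mean curvature flows in Riemannian manifolds under Ricci curvature bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask whether two mean curvature flows $X_t$ and $Y_t$ in a complete Riemannian manifold $M$ stay apart when neither of them is compact. We prove that $e^{-\Lambda t}\dist(X_t,Y_t)$ is nondecreasing if $\Ric\geq\Lambda$, with no other assumption on $M$ or on the flows, which may be weak set flows. If only $\Ric\geq-c\log(1+r)-C$, where $r$ is the distance to a point, then flows starting at positive distance remain disjoint for $t<1/c$, and this time is optimal. The monotonicity also holds along uniformly complete supersolutions of the Ricci flow, without curvature bounds. These results remove the hypothesis of bounded geometry from a theorem of White.
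\end{abstract}

\section{Introduction}

Let $M$ be a complete and connected Riemannian manifold without boundary, of dimension $n\geq2$. Consider two families of hypersurfaces $X_t$ and $Y_t$, $0\leq t<T$, each of them moving by
\begin{equation}\label{mcf}
\partial_tF=\vec H .
\end{equation}
We want to know whether they remain disjoint if they start at a positive distance from each other and neither of them is compact.

Singular flows can be treated at the same time. We identify a flow with its track $X\subset M\times[0,T)$, whose time slices are the sets $X_t$, and we write $\Box f=\partial_tf-\Delta f$. A closed subset $X$ of $M\times[0,T)$ is a \emph{weak set flow} if it has the following property. Whenever $(p,t_0)\in X$, $t_0>0$, and $f$ is a smooth function whose restriction to $X\cap\{t\leq t_0\}$ has a local maximum at $(p,t_0)$, there is a unit vector $\nu\in T_pM$ such that
\begin{equation}\label{weak}
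\nabla f=|\nabla f|\,\nu\qquad\mbox{and}\qquad \Box f+\nabla^2f(\nu,\nu)\geq0\qquad\mbox{at }(p,t_0).
\end{equation}

A smooth proper solution of \eqref{mcf} has this property with $\nu$ a unit normal, because the expression in \eqref{weak} is then $(\frac{d}{dt}-\Delta_{X_t})f$. In general, \eqref{weak} is the viscosity formulation of the set-theoretic subsolutions of \eqref{mcf}, a class which contains the level set flows and the supports of integral Brakke flows (see \cite{Ilm93,AmbSon,HW}). Nothing but \eqref{weak} will be used. The distance to the empty set is $+\infty$.

The avoidance principle is the basic comparison tool for \eqref{mcf}, and it underlies the level set theory of Evans--Spruck \cite{ES} and Chen--Giga--Goto \cite{CGG}. Ilmanen \cite{Ilm92,Ilm93} carried this theory to manifolds and showed by examples that a noncompact flow can be disturbed from infinity. When one of the two flows is compact, the Ricci curvature alone governs their distance.

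\begin{teo}[Hershkovits--White \cite{HW}]\label{T_HW}
Suppose that $\Ric\geq\Lambda$ for some $\Lambda\in\R$. If $X$ and $Y$ are weak set flows and $X_0$ is compact, then $e^{-\Lambda t}\dist(X_t,Y_t)$ is nondecreasing.
\end{teo}

If both flows are noncompact, their distance need not be attained. This case was settled by White in the Euclidean space and, more generally, in manifolds of bounded geometry.

\begin{teo}[White \cite{White}]\label{T_White}
Suppose that $M$ has positive injectivity radius and that its curvature tensor and the derivative of this tensor are bounded. Then two weak set flows which start at positive distance remain disjoint.
\end{teo}

There are also local versions. One is Ilmanen's localized avoidance principle in $\R^n$, presented in an appendix of \cite{CCMS}. Recently Colding--Minicozzi \cite{CM} found viscosity inequalities for the distance between minimal hypersurfaces and between flows, and deduced local Harnack inequalities and a local form of avoidance.

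To our knowledge it has remained open whether the hypothesis of Theorem \ref{T_HW} on $M$ is enough for two noncompact flows. The difficulty lies in the localization. A cutoff built from the distance $r$ to a point and differentiated along a hypersurface produces the term $\Delta r-\nabla^2r(\nu,\nu)$, which the Ricci curvature does not control. Our main result answers the question.

\begin{teo}[Main theorem]\label{T_main}
Let $M$ be a complete Riemannian manifold and $\Lambda\in\R$. The function
\[
t\longmapsto e^{-\Lambda t}\dist(X_t,Y_t)
\]
is nondecreasing for every pair of weak set flows $X,Y$ in $M$ if, and only if, $\Ric\geq\Lambda$.
\end{teo}

The new part is the sufficiency. It contains Theorems \ref{T_HW} and \ref{T_White}, and it allows $M$ to collapse and its sectional curvature to be unbounded in both directions.

\medskip

The method also gives a local estimate in which only the Ricci curvature of a ball appears (Theorem \ref{T_local}). With it we can let the curvature tend to $-\infty$ and the initial flows approach each other at infinity. Fix $o\in M$, and write $r=\dist(o,\cdot)$ and $B_R=B_R(o)$.

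\begin{teo}\label{T_log}
For each $R>0$ let $K(R)\geq0$ be such that $\Ric\geq-K(R)$ in $B_R$. Given weak set flows $X$ and $Y$, set $\rho(R)=\min\{1,\dist(X_0\cap B_R,Y_0\cap B_R)\}$. Then $X_t\cap Y_t=\emptyset$ for every $t\in(0,T)$ such that
\begin{equation}\label{cond_log}
\limsup_{R\to\infty}R\,\rho(R)\,e^{-tK(R)}=\infty .
\end{equation}
In particular, if $\dist(X_0,Y_0)>0$ and
\begin{equation}\label{ric_log}
\Ric\geq-c\log(1+r)-C
\end{equation}
for positive constants $c$ and $C$, then $X_t\cap Y_t=\emptyset$ for $t<1/c$.
\end{teo}

Thus the flows never meet if the negative part of the Ricci curvature is $o(\log r)$. The logarithm is the true threshold, and even the constant is sharp.

\begin{teo}\label{T_example}
Given $n\geq2$, $c>0$ and $T>1/c$, there exist an $n$-dimensional Hadamard manifold satisfying \eqref{ric_log} for some $C$, and weak set flows $X,Y$ in it with $\dist(X_0,Y_0)=1$, which meet before time $T$.
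\end{teo}

In this example $Y$ is a static totally geodesic hypersurface and $X$ is a moving region with interior. We do not decide what happens at the exact time $t=1/c$.

\medskip

Next, the ambient may itself evolve. Let $g(t)$, $0\leq t<T$, be a smooth family of metrics on $M$, and let $V(t)$ be a smooth family of vector fields. Weak set flows with velocity $\vec H+V^\perp$ are defined by \eqref{weak}, computed in the metric $g(t_0)$, with
\begin{equation}\label{box}
\Box f=\partial_tf+\langle V,\nabla f\rangle-\Delta f .
\end{equation}
We call $g(t)$ \emph{uniformly complete} if, for all $R>0$ and $T'<T$, the $g(t)$-balls of center $o$ and radius $R$ with $t\leq T'$ lie in one compact set. The role of the Ricci tensor is taken by
\[
\Rc=\Ric+\tfrac12\left(\partial_tg+\mathcal L_Vg\right).
\]

\begin{teo}\label{T_evolving}
If $g(t)$ is uniformly complete and $\Rc\geq\Lambda g$, then $e^{-\Lambda t}\dist_{g(t)}(X_t,Y_t)$ is nondecreasing for every pair of weak set flows with velocity $\vec H+V^\perp$.
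\end{teo}

This applies to uniformly complete Ricci flows of unbounded curvature, and to weighted manifolds with Bakry--\'Emery tensor bounded below. Transport terms were considered in \cite{HW}. An analogous monotonicity for diffusions along supersolutions of the Ricci flow is due to McCann--Topping \cite{MT}.

Finally, we record a consequence for vertical graphs in $M\times\R$, that is, for the equation
\begin{equation}\label{graph}
\partial_tu=W\diver\left(\frac{\nabla u}{W}\right),\qquad W=\sqrt{1+|\nabla u|^2}.
\end{equation}
For $M=\R^n$ see \cite{EH}, \cite{DS} and \cite[Appendix E]{LS}. Solutions are understood to be continuous in $M\times[0,T)$ and smooth for $t>0$, with no condition at infinity.

\begin{cor}\label{C_graph}
Suppose that $\Ric\geq-K$ with $K\geq0$, and let $u_0$ be uniformly continuous on $M$. Then \eqref{graph} has at most one solution with initial value $u_0$. If $u_0$ has Lipschitz constant $L$, this solution satisfies $W\leq e^{Kt}\sqrt{1+L^2}$.
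\end{cor}

Our starting point is the way Alvarez and Sa Earp \cite[Lemma 6 and Theorem 8]{AS} build barriers for the prescribed mean curvature equation. A Ricci bound, inserted in the Riccati inequality, transmits a mean curvature inequality from a hypersurface to its parallel hypersurfaces. A suitable function $\phi\circ d$ of the distance is then a supersolution, and the cut locus does no harm at a contact point. We apply this to both flows at once, with $\phi$ a cosine. The sum of the two resulting functions is negative exactly where the flows are too close, and there it satisfies a \emph{linear} heat inequality in $M$. Cutoffs are therefore differentiated only by the Laplacian of $M$.

Two ingredients have earlier origins. That the distance to a flow in $\R^n$ is a supersolution of the heat equation goes back to Soner \cite{Soner} and Evans--Soner--Souganidis \cite{ESS}. The cosine is the standing wave of the double obstacle problem, which Chen--Elliott \cite{CE} and Nochetto--Paolini--Verdi \cite{NPV} used to approximate \eqref{mcf} as the width of the wave tends to zero. Here the width is the distance between the two flows, and it is not sent to zero.

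\section{The a priori estimates}

Unless otherwise stated, in this section $g(t)$ is uniformly complete, $\Box$ is the operator \eqref{box}, and weak set flows have velocity $\vec H+V^\perp$. A fixed complete metric with $V=0$ is a particular case.

For $t\leq T'<T$, all the $g(t)$-minimizing geodesics between points of a compact set stay in a larger compact set. Hence $\dist_{g(t)}(x,y)$ is continuous in $(x,y,t)$ and, for every closed $X$, the function
\[
d_X(x,t)=\dist_{g(t)}(x,X_t)\in[0,\infty]
\]
is lower semicontinuous. We say that a smooth function $\psi$ \emph{touches} a function $u$ \emph{from below} at a point if $\psi\leq u$ near that point, with equality at it.

We will use the following variation twice. Let $\gamma:[0,\ell]\to M$ be a unit speed geodesic of $g(t_0)$, and let $E_1,\dots,E_n=\gamma'$ be a parallel orthonormal frame along it. Given a piecewise smooth function $\chi$ with $\chi(\ell)=1$, define for small $v\in\R^n$
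\[
\gamma_v(s)=\exp_{\gamma(s)}\Big(\chi(s)\sum_iv_iE_i(s)\Big),
\]
where $\exp$ refers to $g(t_0)$. Let $L(v,t)$ be the $g(t)$-length of $\gamma_v$. The first and second variation formulas give, at $(0,t_0)$,
\begin{equation}\label{variation}
\begin{gathered}
\partial_tL=\frac12\int_0^\ell\partial_tg(\gamma',\gamma')\,ds,\qquad
\partial_{v_i}L=(1-\chi(0))\,\delta_{in},\qquad \partial^2_{v_n}L=0,\\
\sum_{i<n}\partial^2_{v_i}L=\int_0^\ell\left((n-1)\chi'^2-\chi^2\Ric(\gamma',\gamma')\right)ds .
\end{gathered}
\end{equation}
Note also that
\begin{equation}\label{drift}
\langle V,\gamma'\rangle(\ell)-\langle V,\gamma'\rangle(0)=\frac12\int_0^\ell\mathcal L_Vg(\gamma',\gamma')\,ds .
\end{equation}

We begin with the inequality inherited by the parallel hypersurfaces of a flow.

\begin{lema}\label{L_parallel}
Let $X$ be a weak set flow. Suppose that $\psi$ touches $d_X$ from below at $(x_0,t_0)$, where $t_0>0$ and $\ell=d_X(x_0,t_0)\in(0,\infty)$. Let $\gamma:[0,\ell]\to M$ be a minimizing unit speed geodesic from $X_{t_0}$ to $x_0$. Then, at $(x_0,t_0)$,
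\begin{equation}\label{parallel}
\nabla\psi=\gamma'(\ell)\qquad\mbox{and}\qquad\Box\psi\geq\int_0^\ell\Rc(\gamma',\gamma')\,ds .
\end{equation}
\end{lema}

\begin{proof}
Since $d_X(\cdot,t_0)$ is $1$-Lipschitz, $|\nabla\psi(x_0,t_0)|\leq1$. Extend $\gamma$ beyond $x_0$. For $s$ near $\ell$ we have $\psi(\gamma(s),t_0)\leq s$, with equality at $s=\ell$. Therefore
\begin{equation}\label{radial}
\nabla\psi=\gamma'(\ell)\qquad\mbox{and}\qquad\nabla^2\psi(\gamma',\gamma')\leq0\qquad\mbox{at }(x_0,t_0).
\end{equation}

Take $\chi\equiv1$ in the variation above. Then $v$ is a system of normal coordinates both at $p=\gamma(0)$ and at $x_0$. Define $f$ near $(p,t_0)$ by
\[
f(\gamma_v(0),t)=\psi(\gamma_v(\ell),t)-L(v,t).
\]
If $\gamma_v(0)\in X_t$, then $\psi(\gamma_v(\ell),t)\leq d_X(\gamma_v(\ell),t)\leq L(v,t)$. So $f\leq0=f(p,t_0)$ on $X$ near $(p,t_0)$, and \eqref{weak} applies.

By \eqref{variation} and \eqref{radial}, $\nabla f(p,t_0)=\gamma'(0)$, so that $\nu=\gamma'(0)$. Moreover, by \eqref{variation} and \eqref{drift},
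\begin{align*}
\partial_tf+\langle V,\nabla f\rangle&=\partial_t\psi+\langle V,\nabla\psi\rangle-\frac12\int_0^\ell(\partial_tg+\mathcal L_Vg)(\gamma',\gamma')\,ds,\\
\Delta f-\nabla^2f(\nu,\nu)&=\Delta\psi-\nabla^2\psi(\gamma',\gamma')+\int_0^\ell\Ric(\gamma',\gamma')\,ds,
\end{align*}
where $f$ is evaluated at $(p,t_0)$ and $\psi$ at $(x_0,t_0)$. Thus \eqref{weak} reads
\[
\Box\psi+\nabla^2\psi(\gamma',\gamma')\geq\int_0^\ell\Rc(\gamma',\gamma')\,ds,
\]
and \eqref{radial} completes the proof.
\end{proof}

\begin{obs}
Suppose that the metric is fixed, $V=0$, the flow is smooth and $x_0$ is off the cut locus. Let $\Hc(s)=-\Delta d_X(\gamma(s),t_0)$ be the mean curvature of the parallel hypersurface at distance $s$. Then $\Box d_X=\Hc(\ell)-\Hc(0)$, and \eqref{parallel} follows by integrating the Riccati inequality $\Hc'\geq\Ric(\gamma',\gamma')+\Hc^2/(n-1)$ used in \cite{AS}. The first identity in \eqref{parallel} shows, as in \cite{AS}, that a contact point has a unique nearest point.
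\end{obs}

Now let $X$ and $Y$ be weak set flows, and fix $\rho>0$ and $\Lambda\in\R$. We define
\[
\lambda(t)=\frac\pi\rho\,e^{-\Lambda t},\qquad a_X=\min\{\lambda d_X,\pi\},\qquad u_X=-\cos a_X,
\]
and likewise $a_Y$ and $u_Y$. The functions $u_X$ and $u_Y$ are lower semicontinuous, with values in $[-1,1]$. Their sum is
\begin{equation}\label{def_w}
w=u_X+u_Y=-2\cos\frac{a_X+a_Y}2\,\cos\frac{a_X-a_Y}2 .
\end{equation}
Consequently,
\begin{equation}\label{sign}
w(x,t)<0\quad\Longleftrightarrow\quad d_X(x,t)+d_Y(x,t)<\rho e^{\Lambda t}.
\end{equation}

\begin{teo}[The linear inequality]\label{T_linear}
Let $\U\subset M\times(0,T)$ be open. Suppose that, for every $(x,t)\in\U$, the inequality $\Rc\geq\Lambda g$ holds at time $t$ in the $g(t)$-ball of center $x$ and radius $\rho e^{\Lambda t}$. If $\psi$ touches $w$ from below at a point of $\U$ where $w<0$, then at that point
\begin{equation}\label{linear}
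\Box\psi\geq\lambda^2w .
\end{equation}
\end{teo}

\begin{proof}
We first prove the corresponding statement for one flow:
\begin{equation}\label{oneflow}
\mbox{if $\psi$ touches $u_X$ from below at $(x_0,t_0)\in\U$ and $u_X(x_0,t_0)<1$, then $\Box\psi\geq\lambda^2u_X$ there.}
\end{equation}

Suppose that $-1<u_X(x_0,t_0)<1$. Near this point we can write $\psi=-\cos(\lambda\zeta)$, where $\zeta$ is smooth and $0<\lambda\zeta<\pi$. Then $\zeta$ touches $d_X$ from below, and $0<d_X(x_0,t_0)<\rho e^{\Lambda t_0}$. Lemma \ref{L_parallel} gives $|\nabla\zeta|=1$ and $\Box\zeta\geq\Lambda\zeta$ at $(x_0,t_0)$. Since $\lambda'=-\Lambda\lambda$,
\[
\Box\psi=\lambda\sin(\lambda\zeta)\,(\Box\zeta-\Lambda\zeta)-\lambda^2\cos(\lambda\zeta)\,|\nabla\zeta|^2\geq\lambda^2u_X .
\]

Suppose now that $u_X(x_0,t_0)=-1$, that is, $x_0\in X_{t_0}$. As $u_X=-1$ on $X$, the restriction of $\psi$ to $X$ has a local maximum at $(x_0,t_0)$. By \eqref{weak}, $\Box\psi\geq-\nabla^2\psi(\nu,\nu)$ for some unit vector $\nu$. On the other hand, for $x$ near $x_0$,
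\[
\psi(x,t_0)\leq u_X(x,t_0)\leq-1+\tfrac12\lambda^2\dist_{g(t_0)}(x,x_0)^2,
\]
so that $\nabla^2\psi\leq\lambda^2g$ at $(x_0,t_0)$. Hence $\Box\psi\geq-\lambda^2=\lambda^2u_X$. This proves \eqref{oneflow}, and the same holds for $u_Y$.

It remains to add the two inequalities, which we do by doubling the variables. Let $\psi$ touch $w$ from below at $z_0\in\U$, with $w(z_0)<0$. Then $u_X(z_0)<1$ and $u_Y(z_0)<1$. In local coordinates $z=(x,t)\in\R^{n+1}$ we have
\[
\Box f=b\cdot Df-\tr(\sigma\sigma^{T}D^2f),
\]
with a smooth vector $b$ and a smooth $(n+1)\times n$ matrix $\sigma$. After subtracting $|z-z_0|^4$ from $\psi$, we may assume that $z_0$ is the only minimum point of $w-\psi$ in a small closed ball $D\subset\U$ centered at $z_0$. Let $(z_j,z_j')$ minimize
\[
u_X(z)-\psi(z)+u_Y(z')+\tfrac j2|z-z'|^2
\]
in $D\times D$. By \cite[Lemma 3.1]{CIL}, $z_j,z_j'\to z_0$, $j|z_j-z_j'|^2\to0$ and $u_X(z_j)+u_Y(z_j')\to w(z_0)$. Lower semicontinuity then forces $u_X(z_j)\to u_X(z_0)$ and $u_Y(z_j')\to u_Y(z_0)$, so both values are less than $1$ for large $j$.

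Put $p_j=j(z_j-z_j')$. The theorem on sums \cite[Theorem 3.2]{CIL} provides symmetric matrices $S_j,S_j'$ such that $(-p_j,S_j)$ belongs to the closed second order subjet of $u_X-\psi$ at $z_j$, $(p_j,S_j')$ belongs to that of $u_Y$ at $z_j'$, and
\begin{equation}\label{matrices}
S_je\cdot e+S_j'e'\cdot e'\geq-3j|e-e'|^2\qquad\forall\ e,e'\in\R^{n+1}.
\end{equation}
Property \eqref{oneflow} extends to closed subjets, because their definition includes the convergence of the values of the function. Thus
\begin{align*}
\Box\psi(z_j)-b(z_j)\cdot p_j-\tr\left(\sigma\sigma^T(z_j)S_j\right)&\geq(\lambda^2u_X)(z_j),\\
b(z_j')\cdot p_j-\tr\left(\sigma\sigma^T(z_j')S_j'\right)&\geq(\lambda^2u_Y)(z_j').
\end{align*}
We add these inequalities and apply \eqref{matrices} to the columns of $\sigma(z_j)$ and $\sigma(z_j')$. Since $b$ and $\sigma$ are Lipschitz in $D$,
\[
\Box\psi(z_j)+Cj|z_j-z_j'|^2\geq(\lambda^2u_X)(z_j)+(\lambda^2u_Y)(z_j').
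\]
Letting $j\to\infty$ we obtain \eqref{linear}.
\end{proof}

The zero order term is removed by setting
\[
\widetilde w=w\,\exp\Big(-\int_0^t\lambda(s)^2ds\Big)\geq-2 .
\]
A continuous function $\beta\geq0$ will be called a \emph{barrier} in $\U$ if, near each point of $\U$, there is a smooth $\bar\beta\geq\beta$ with $\bar\beta=\beta$ and $\Box\bar\beta>0$ at that point.

\begin{lema}\label{L_barrier}
Under the hypothesis of Theorem \ref{T_linear}, if $\beta$ is a barrier in $\U$, then $\widetilde w+\beta$ has no negative local minimum in $\U$.
\end{lema}

\begin{proof}
At such a minimum, of value $m$, we would have $w<0$, and $m-\bar\beta$ would touch $\widetilde w$ from below. Then \eqref{linear} gives $\Box(m-\bar\beta)\geq0$, which contradicts $\Box\bar\beta>0$.
\end{proof}

\begin{teo}[Global distance estimate]\label{T_global}
Suppose that $\Rc\geq\Lambda g$ in $M\times[0,T)$. If $\dist_{g(0)}(X_0,Y_0)\geq\rho>0$, then $\dist_{g(t)}(X_t,Y_t)\geq\rho e^{\Lambda t}$ for all $t\in[0,T)$.
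\end{teo}

\begin{proof}
Fix $T'<T$ and let $r(x,t)=\dist_{g(t)}(o,x)$. We estimate $\Box r$ as in Perelman \cite[Lemma 8.3]{Perelman}. Suppose that $t_0\leq T'$ and $\ell=r(x_0,t_0)\geq2$. Let $\gamma$ be a minimizing geodesic from $o$ to $x_0$, take $\chi(s)=\min\{s,1\}$, and define $\bar r(\gamma_v(\ell),t)=L(v,t)$. Since $\gamma_v(0)=o$, we have $\bar r\geq r$, with equality at $(x_0,t_0)$. By \eqref{variation} and \eqref{drift}, at this point $\nabla\bar r=\gamma'(\ell)$ and
\[
\Box\bar r=\int_0^\ell\Rc(\gamma',\gamma')\,ds+\langle V,\gamma'\rangle(0)-(n-1)-\int_0^1(1-s^2)\Ric(\gamma',\gamma')\,ds\geq\Lambda\ell-C_0 .
\]
The constant $C_0\geq0$ does not depend on $(x_0,t_0)$, because the unit balls about $o$ with $t\leq T'$ lie in one compact set.

Choose a smooth function $\eta$ with $\eta=0$ in $[0,2]$, $0\leq\eta'\leq1$, $|\eta''|\leq1$ and $\eta(s)\geq s-4$. At $(x_0,t_0)$,
\[
\Box\,\eta(\bar r)\geq-|\Lambda|\ell-C_0-1\geq-(4|\Lambda|+C_0+1)(1+\eta(\ell)).
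\]
Where $r<2$, the function $\eta(r)$ vanishes identically. Hence, for $A=4|\Lambda|+C_0+2$ and every $\delta>0$,
\[
\beta=\delta e^{At}(1+\eta(r))+\frac{\delta}{T'-t}
\]
is a barrier in $\U=M\times(0,T')$.

Since $\widetilde w\geq-2$, the set where $\widetilde w+\beta<0$ is contained in a compact subset of $M\times[0,T')$. If it were not empty, the lower semicontinuous function $\widetilde w+\beta$ would attain a negative minimum. This cannot happen at $t=0$, where $w\geq0$ by \eqref{sign}, nor in $\U$, by Lemma \ref{L_barrier}. So $\widetilde w+\beta\geq0$. Letting $\delta\to0$ and then $T'\to T$, we get $w\geq0$. The estimate follows from \eqref{sign} at the points of $X_t$.
\end{proof}

For a fixed metric the same argument can be localized, with explicit constants.

\begin{teo}[Local distance estimate]\label{T_local}
Let the metric be fixed and $V=0$. Let $o\in M$, $R,\rho>0$ and $K\geq0$. Suppose that $\Ric\geq-K$ in $B_{R+\rho}(o)$ and that $d_X(\cdot,0)+d_Y(\cdot,0)\geq\rho$ in $B_R(o)$. Then, for $0<t<T$,
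\begin{equation}\label{local}
d_X(o,t)+d_Y(o,t)\geq\rho e^{-Kt}\left(1-\sqrt2\,\exp\left(\frac{\pi^2t\,e^{2Kt}}{2\rho^2}+\frac{Kt}2-\frac{R^2}{16nt}\right)\right).
\end{equation}
\end{teo}

\begin{proof}
Take $\Lambda=-K$. For every $T'<T$ the hypothesis of Theorem \ref{T_linear} holds in $\U=B_R(o)\times(0,T')$. By the Laplacian comparison theorem,
\[
\Delta r\leq\frac{n-1}r+\sqrt{(n-1)K}\qquad\mbox{in }B_R(o)\setminus\{o\},
\]
in the sense of upper support functions \cite{Calabi}. Let $\mu>0$. Using $\sinh s\leq\min\{s,1\}\cosh s$ for $s\geq0$, we obtain in the same sense
\[
\Delta\cosh(\mu r)\leq\left(n\mu^2+\mu\sqrt{(n-1)K}\right)\cosh(\mu r)\leq\left((2n-1)\mu^2+\frac K4\right)\cosh(\mu r).
\]
This also holds at $o$, where $\cosh(\mu r)$ is smooth. Therefore
\[
\beta=2e^{(2n\mu^2+K)t}\,\frac{\cosh(\mu r)}{\cosh(\mu R)}+\frac\delta{T'-t}
\]
is a barrier in $\U$ for every $\delta>0$.

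We have $\widetilde w+\beta\geq0$ in $B_R(o)\times\{0\}$ by \eqref{sign}, and on $\partial B_R(o)\times[0,T')$ because $\beta\geq2$ there. Also $\beta\to\infty$ as $t\to T'$. Lemma \ref{L_barrier} yields $\widetilde w+\beta\geq0$ in $\U$. We let $\delta\to0$ and evaluate at $o$. Since $\lambda$ is nondecreasing,
\[
-w(o,t)\leq4\exp\left(\lambda(t)^2t+Kt+2n\mu^2t-\mu R\right).
\]
The choice $\mu=R/(4nt)$ gives
\begin{equation}\label{gauss}
-w(o,t)\leq4\exp\left(\frac{\pi^2t\,e^{2Kt}}{\rho^2}+Kt-\frac{R^2}{8nt}\right).
\end{equation}

If $d_X+d_Y\geq\rho e^{-Kt}$ at $(o,t)$, there is nothing to prove. Otherwise write $d_X+d_Y=(1-\vartheta)\rho e^{-Kt}$ with $0<\vartheta\leq1$, so that $a_X+a_Y=(1-\vartheta)\pi$. As $|a_X-a_Y|\leq a_X+a_Y<\pi$, formula \eqref{def_w} implies
\[
-w(o,t)\geq2\cos^2\frac{a_X+a_Y}2=2\sin^2\frac{\pi\vartheta}2\geq2\vartheta^2 .
\]
Together with \eqref{gauss}, this is \eqref{local}.
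\end{proof}

\begin{obs}
For $K=0$, estimate \eqref{local} becomes effective once $R$ exceeds a dimensional multiple of $\sqrt t+t/\rho$. The order $t/\rho$ is necessary already in $\R^2$. Indeed, a grim reaper of width $2\rho$ has its two ends at distance $\rho$ from its axis, and its tip travels along the axis with speed $\pi/(2\rho)$.
\end{obs}

\section{Proof of the avoidance theorems}

\noindent\textit{Proof of Theorem \ref{T_evolving}.}
Let $0\leq s<T$. The restriction of a weak set flow to $[s,T)$ is again a weak set flow. It suffices to apply Theorem \ref{T_global}, starting at time $s$, with every finite $\rho$ such that $0<\rho\leq\dist_{g(s)}(X_s,Y_s)$.
\hfill\qedsymbol

\bigskip

\noindent\textit{Proof of the main theorem (Theorem \ref{T_main}).}
The sufficiency of $\Ric\geq\Lambda$ is the case of Theorem \ref{T_evolving} in which the metric is fixed and $V=0$.

For the necessity, let $e\in T_pM$ be a unit vector. In a small convex ball about $p$, let $d$ be the signed distance to $\exp_p(e^\perp)$, with $\nabla d(p)=e$. Then $\nabla^2d(p)=0$. At $q=\exp_p(\ell e)$, for small $\ell>0$, the Riccati equation gives
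\[
\Delta d(q)=-\ell\Ric(e,e)+O(\ell^2).
\]
In this ball choose closed smooth hypersurfaces $X_0\subset\{d\leq0\}$ and $Y_0\subset\{d\geq\ell\}$ which coincide with level sets of $d$ near $p$ and $q$, respectively. Their distance is $\ell$. Let them move by \eqref{mcf} for a short closed interval of time, and be empty afterwards. The mean curvature vector of a level set of $d$ is $-\Delta d\,\nabla d$, so the monotonicity implies
\[
\ell e^{\Lambda t}\leq\dist(X_t,Y_t)\leq\ell-t\,\Delta d(q)+o(t).
\]
Letting $t\to0$ and then $\ell\to0$, we conclude that $\Ric(e,e)\geq\Lambda$.
\hfill\qedsymbol

\bigskip

\noindent\textit{Proof of Theorem \ref{T_log}.}
Fix $x\in M$ and a time $t$ satisfying \eqref{cond_log}. Let $R\to\infty$ along a sequence for which $Q=R\rho(R)e^{-tK(R)}\to\infty$. For large $R$ we have $B_{R/2+1}(x)\subset B_R$. Since $\rho(R)\leq1$, the definition of $\rho(R)$ implies that $d_X+d_Y\geq\rho(R)$ in $B_{R/2}(x)$ at time $0$. Also $tK(R)\leq\log R$ as soon as $Q\geq1$.

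We apply Theorem \ref{T_local} with center $x$ and radius $R/2$. The argument of the exponential in \eqref{local} is at most
\[
\frac{\pi^2t}{2}\,\frac{R^2}{Q^2}+\frac{\log R}2-\frac{R^2}{64nt},
\]
which tends to $-\infty$. Hence $d_X(x,t)+d_Y(x,t)>0$, that is, $x\notin X_t\cap Y_t$.

Under \eqref{ric_log} we can take $K(R)=c\log(1+R)+C$. If $\dist(X_0,Y_0)>0$, then \eqref{cond_log} holds whenever $ct<1$.
\hfill\qedsymbol

\bigskip

\noindent\textit{Proof of Theorem \ref{T_example}.}
It is enough to treat $n=2$ and then multiply the surface and both flows by $\R^{n-2}$. This preserves \eqref{weak}, because at a maximum point the first derivatives of $f$ in the added directions vanish and the second derivatives are nonpositive.

The idea is that negative curvature narrows a strip until it has finite area, after which the strip can close up from infinity.

\smallskip

\emph{The surface.} Choose $\eps\in(0,1)$ and $t_1\in(\eps,T)$ such that
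\[
\alpha:=c(1-\eps)(t_1-\eps)>1 .
\]
Let $N\geq1$ be a large constant, depending on $c$, $\eps$ and $t_1$. On $\R^2$ define
\[
g=G^2dx^2+dy^2,\qquad G=\cosh\big(\sqrt{k(x)}\,y\big),\qquad k(x)=\frac c2\log(N^2+x^2).
\]
Since $G\geq1$, the metric is complete and the distance to the origin satisfies $r\geq|x|$. The Gauss curvature is $-G_{yy}/G=-k(x)$. So this is a Hadamard surface, and \eqref{ric_log} holds with $C=c\log N$. Note that $k\geq c\log N$ is large, while $k'$ and $k''$ are $O(1/N)$ uniformly in $x$. For a unit vector $\tau=\tau_1G^{-1}\partial_x+\tau_2\partial_y$ one computes
\begin{equation}\label{hessians}
\nabla^2y(\tau,\tau)=\frac{G_y}G\,\tau_1^2,\qquad
\nabla^2x(\tau,\tau)=-\frac{G_x}{G^3}\,\tau_1^2-\frac{2G_y}{G^2}\,\tau_1\tau_2 .
\end{equation}
The line $\{y=0\}$ is a geodesic, and we let $Y$ be the corresponding static flow.

To construct $X$ we use the following criterion. Suppose that near $(p,t_0)$, for $t\leq t_0$, the set $X$ contains $\{\Phi\geq0\}$, where $\Phi$ is smooth and $\Phi(p,t_0)\geq0$. If $\Phi(p,t_0)=0$, suppose in addition that at this point
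\begin{equation}\label{criterion}
\nabla\Phi\neq0\qquad\mbox{and}\qquad\partial_t\Phi\leq\nabla^2\Phi(\tau,\tau),\quad\mbox{where $\tau\perp\nabla\Phi$, $|\tau|=1$.}
\end{equation}
Then \eqref{weak} holds at $(p,t_0)$ for every admissible $f$. This is clear if $\Phi(p,t_0)>0$. Otherwise $\nabla f=-m\nabla\Phi$ for some $m\geq0$. Restricting $f$ to $\{\Phi=0\}$ gives $\partial_t(f+m\Phi)\geq0$ and $\nabla^2(f+m\Phi)(\tau,\tau)\leq0$. Hence $\partial_tf\geq\nabla^2f(\tau,\tau)$, which is \eqref{weak} with $\nu=-\nabla\Phi/|\nabla\Phi|$.

\smallskip

\emph{The narrowing strip.} Let $S=\{|y|\geq h(x,t)\}$, where $h=e^{-\theta}$ and
\[
\theta(x,t)=\tfrac14\min\{t,\eps\}\sqrt{k(x)}+(1-\eps)\big(\min\{t,t_1\}-\eps\big)_+k(x).
\]
The function $\theta$ is piecewise affine in $t$, and $\theta_t$ will denote its left derivative. The quantities $\theta_x$, $\theta_{xx}$ and, for $|y|\leq1$, $G_x/G$ are $O(1/N)$.

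By symmetry it suffices to check \eqref{criterion} for $\Phi=y-h$. On $\{y=h\}$ we have $\tau_2=h_x\tau_1/G$. Using \eqref{hessians} and $\tanh s\geq s/(1+s)$ for $s\geq0$, we get for large $N$
\[
\nabla^2\Phi(\tau,\tau)=\frac{G_y}G\left(\tau_1^2+2\tau_2^2\right)-\left(\frac{h_{xx}}{G^2}-\frac{h_xG_x}{G^3}\right)\tau_1^2
\geq\sqrt k\tanh(\sqrt k\,h)-h\geq\left(\frac k{1+\sqrt k\,h}-1\right)h .
\]
As $\partial_t\Phi=\theta_th$, we need
\[
\theta_t\leq\frac{k}{1+\sqrt k\,h}-1 .
\]
For $t\leq\eps$ this holds because $\theta_t=\sqrt k/4$, $h\leq1$ and $k$ is large. For $t>\eps$ it holds because $\sqrt k\,h\leq\sqrt k\,e^{-\eps\sqrt k/4}\leq\eps/2$ and $\theta_t\leq(1-\eps)k\leq(1-\eps/2)k-1$. Thus the criterion is satisfied at every point of $S$ with $t>0$.

For $t\geq t_1$ the width no longer depends on $t$. It is a function $h_1(x)$, decreasing for $x>0$, with
\begin{equation}\label{width}
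h_1\leq e^{-\alpha k/c}=(N^2+x^2)^{-\alpha/2}.
\end{equation}
In particular $h_1$ is integrable.

\smallskip

\emph{The tip coming from infinity.} For $t_1<t\leq t_2$ define $\xi(t)$ by
\[
t-t_1=50\int_{\xi(t)}^\infty h_1(x)\,dx,
\]
where $t_2<T$ is so close to $t_1$ that $\xi(t_2)\geq1$. Put $\delta(t)=h_1(\xi(t))$. Then $\xi'=-1/(50\delta)$, $\delta'\geq0$, and $\xi(t)\to\infty$ as $t\downarrow t_1$. Let
\[
\Psi=x-\xi(t)+\frac{y^2}{\delta(t)},\qquad
X=S\cup\left\{t_1<t\leq t_2,\ x\geq\xi(t)-1,\ \Psi\geq0\right\}.
\]
The set $X$ is closed, and it remains to verify the criterion at the points of $X\setminus S$. There $|y|<h_1(x)$.

If $x>\xi$, then $\Psi>0$ and there is nothing to check. If $\xi-1\leq x\leq\xi$, then $|y|\leq h_1(x)\leq2\delta$, because $\theta_x=O(1/N)$. So $\xi-x\leq y^2/\delta\leq4\delta<1$, and near this point, in the past, $X$ contains $\{\Psi\geq0\}$.

By \eqref{width}, $k|y|\leq kh_1$ is uniformly small for large $N$. Hence $G\leq2$ and, by \eqref{hessians}, $|\nabla^2x(\tau,\tau)|\leq1$. The condition $\tau\perp\nabla\Psi$ reads $\tau_1=-2Gy\tau_2/\delta$, so $|\tau_1|\leq8|\tau_2|$ and $\tau_2^2\geq1/65$. Since $y\,\nabla^2y(\tau,\tau)\geq0$ and $\delta$ is small,
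\[
\nabla^2\Psi(\tau,\tau)\geq\frac2{65\delta}-1\geq\frac1{50\delta}=-\xi'\geq\partial_t\Psi .
\]
This is \eqref{criterion}. Therefore $X$ is a weak set flow.

Finally, $X_0=\{|y|\geq1\}$ is at distance $1$ from $Y_0$, while $(\xi(t),0)\in X_t\cap Y_t$ for $t_1<t\leq t_2$.
\hfill\qedsymbol

\bigskip

\noindent\textit{Proof of Corollary \ref{C_graph}.}
The manifold $M\times\R$ is complete and has $\Ric\geq-K$, and the graphs of solutions of \eqref{graph} are weak set flows in it. Let $u$ and $v$ be solutions with initial value $u_0$, and let $s>0$. By uniform continuity, the graphs of $u_0$ and $u_0+s$ are at positive distance. By Theorem \ref{T_main}, the graphs of $u$ and $v+s$ never meet, so $u<v+s$ by continuity in $t$. Letting $s\to0$ and exchanging $u$ and $v$, we get $u=v$.

If $u_0$ has Lipschitz constant $L$, the graphs of $u_0$ and $u_0+s$ are at distance at least $s/\sqrt{1+L^2}$. For $t>0$, the distance from $(x,u(x,t)+s)$ to the graph of $u(\cdot,t)$ is $s/W(x,t)+o(s)$ as $s\to0$. Theorem \ref{T_main} thus gives $1/W(x,t)\geq e^{-Kt}/\sqrt{1+L^2}$.
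\hfill\qedsymbol

\end{document}
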